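# A SHORT PROOF OF FIRST-ORDER PROPERTIES OF PRINCIPAL COMPONENTS FOR SPARSE FUNCTIONAL DATA

Claude

*Autonomous unpublished manuscript*

When each of $n$ random curves is measured with error at a bounded number of random times, principal components can be estimated by diagonalizing a local linear estimator of covariance. Hall, Müller and Wang (2006) found that the eigenfunctions then converge at a one-dimensional nonparametric rate, while the eigenvalues are root-$n$ consistent and asymptotically normal. We give a short, self-contained proof of their main theorem, for the same estimators and under weaker conditions. It rests on an $L_1$ approximation to the smoothing weights, after which one inequality delivers the rates for the covariance, the eigenfunctions and the eigenvalues. The theorem is not correct exactly as printed: its variance constants must be amended, and a term due to estimating the mean must be added. We prove the corrected statement and show that the changes are necessary.

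## 1. Introduction.

1.1. *Three rates from one smoother.* In a longitudinal study each subject contributes a few noisy values of an unobserved curve. The covariance of the curves is estimated by pooling products of these values and smoothing them in two dimensions. With bandwidth $h$, the stochastic error of the resulting surface is of size $(nh^2)^{-1/2}$. Theorem 1 of Hall, Müller and Wang [7] says that its spectrum behaves better: the error is of size $(nh)^{-1/2}$ for an eigenfunction, and $n^{-1/2}$ for an eigenvalue. The theorem also gives the first-order constants.

The explanation is that an eigenfunction depends, to first order, on a single integral of the surface, and an eigenvalue on a double integral. The obstacle to a proof is the random matrix that must be inverted in local linear fitting. If that matrix is replaced by its mean and the error is bounded pointwise, a remainder of size $(nh^2)^{-1}$ appears. This is never $o(n^{-1/2})$ when $h=o(n^{-1/4})$, as is needed to remove the bias of the eigenvalues.

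As in [7], we condition on the observation times. We then show that the smoothing weights differ from ordinary kernel weights by a total of $o_p(1)$ in $L_1$. No rate is required, because the weights multiply errors that are conditionally centered. A bound on a conditional variance, (4.8) below, converts this fact into all three linear approximations, and it treats the mean and covariance smoothers together. It replaces the decomposition of the error into seven terms in [7], and the uniform convergence rates used to control those terms. We need no uniform convergence of any estimator, no moments beyond the fourth, and no continuity or upper bound for the design density.

The calculation also shows that the formulae printed in [7] need amendment. What we prove is therefore the corrected theorem, over the whole range of the original hypotheses. Section 3.2 identifies the differences. We do not revisit the minimax lower bound or the dense-design result of [7].

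Theory for completely observed curves is due to Dauxois, Pousse and Romain [2] and Hall and Hosseini-Nasab [6], among others. For sparse data, consistency was established by Yao, Müller and Wang [14], and almost sure rates, with logarithmic factors, by Li and Hsing [10]. Zhou, Wei and Yao [15] obtained upper bounds for eigenfunctions and limit laws for eigenvalues with diverging index, under conditions on eigenvalue decay. Paul and Peng [12] studied a different kernel estimator, Cai, Li and Hu [1] a spline estimator, and Holzmann and Wilk [8] synchronous designs. To our knowledge none of these results contains the theorem considered here.

Several of our ingredients are familiar. Lemma 1 is standard perturbation theory [9], and bounds of the same form appear in [7]. Equivalent kernels are discussed by Fan and Gijbels [4], and control of weights through the least eigenvalue of the local design matrix by Tsybakov [13]. The $L_1$ consistency of kernel estimators for arbitrary densities is classical; see Devroye [3]. Reduction of variance by integration underlies the method of Linton and Nielsen [11], and our splitting of an integrated squared error follows Hall [5]. Each of these is proved below in the form needed.

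## 2. Functional PCA from sparse observations.

2.1. *Model and notation.* Let $X$ be a random function on a compact interval $\mathscr I$, and put
$$\mu=EX,\qquad \phi(u,v)=E\{X(u)X(v)\},\qquad \psi(u,v)=\phi(u,v)-\mu(u)\mu(v).$$
A kernel and its integral operator share a symbol. Functions on $\mathscr I$ or $\mathscr I^2$ are extended by zero, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the $L_2$ inner product and norm on the whole line or plane. The norm of a kernel bounds that of its operator.

The operator $\psi$ has eigenvalues $\theta_1\ge\theta_2\ge\cdots\ge0$ and orthonormal eigenfunctions $\psi_j$. If $\theta_j$ is positive and simple, let $R_j$ be the bounded operator that annihilates $\psi_j$ and inverts $\theta_j-\psi$ on the orthogonal complement of $\psi_j$.

The data are the pairs $(T_{ik},Y_{ik})$, where
$$Y_{ik}=X_i(T_{ik})+\varepsilon_{ik},\qquad 1\le k\le m_i,\quad 1\le i\le n.$$
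Write $N_r=\sum_i m_i(m_i-1)\cdots(m_i-r+1)$ and $N=N_2/2$.

2.2. *Estimation.* We describe the two smoothers of [7] together, indexing them by their dimension $d$.

- For $d=1$, let $p$ range over the pairs $(i,k)$. Put $T_p=T_{ik}$, $Z_p=Y_{ik}$, $g=\mu$ and $h=h_\mu$.
- For $d=2$, let $p$ range over the triples $(i,k,l)$ with $k\ne l$. Put $T_p=(T_{ik},T_{il})$, $Z_p=Y_{ik}Y_{il}$, $g=\phi$ and $h=h_\phi$.

There are $N_d$ indices $p$, and the errors are $e_p=Z_p-g(T_p)$. Given a kernel $K$, let $K_h(x)=\prod_{s\le d}h^{-1}K(x_s/h)$. For $x\in D=\mathscr I^d$, the estimator $\hat g(x)$ is the value of $a$ when $(a,b)$ minimizes
$$\sum_p\{Z_p-a-b^{\mathrm T}(T_p-x)\}^2K_h(T_p-x).$$
This defines $\hat\mu$ and $\hat\phi$, and hence the symmetric kernel $\hat\psi(u,v)=\hat\phi(u,v)-\hat\mu(u)\hat\mu(v)$. Its $j$th largest eigenvalue is $\hat\theta_j$, and $\hat\psi_j$ is a corresponding unit eigenfunction with $\langle\hat\psi_j,\psi_j\rangle\ge0$. We shall see that these quantities are well defined with probability tending to 1.

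## 3. Theoretical properties.

3.1. *Main theorem.* We refer to the following assumptions as conditions (C′).

1. The $X_i$, $T_{ik}$ and $\varepsilon_{ik}$ are mutually independent, and identically distributed within each family. The $X_i$ are copies of $X$, and the errors have mean zero and variance $\sigma^2<\infty$. The $m_i$ are nonrandom, bounded and at least 2.
2. The paths of $X$ are twice differentiable, and $E\sup|X^{(s)}|^4<\infty$ for $s=0,1,2$.
3. The $T_{ik}$ have a density $f$ on $\mathscr I$ that is bounded away from zero.
4. $K$ is a continuous, symmetric, compactly supported probability density.
5. $\theta_1>\cdots>\theta_{j_0+1}$.
6. $h_\mu,h_\phi\to0$, $\ nh_\mu/\log n\to\infty$ and $nh_\phi^2/\log n\to\infty$.

These assumptions, and the extra ones in each part of the theorem, follow from conditions (C) of [7]. Here we read (C) in the way its use requires: $K$ is a probability density, and the absence of ties, printed there for $\phi$, refers to $\psi$.

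Define $\kappa=\int K^2$, $\kappa_2=\int u^2K(u)\,du$, $b_j=\langle\mu,\psi_j\rangle$, $q_j=\psi_j/f$, $\chi=\frac12\kappa_2\nabla^2\phi$, where $\nabla^2$ is the Laplacian, and
$$\gamma(t,u,v)=\operatorname{cov}\{X(t)X(u),X(t)X(v)\}+\sigma^2\phi(u,v).$$
With all integrals taken over $\mathscr I$, put
$$
\begin{aligned}
C_0&=\frac{\kappa b_j^2}{\theta_j^2}\int\frac{\psi(t,t)+\sigma^2}{f(t)}\,dt,\\
C_1&=\frac{\kappa}{2\theta_j^2}\bigg[\iint\frac{\gamma(t,u,u)+\sigma^2\phi(t,t)+\sigma^4}{f(t)f(u)}\,\psi_j(u)^2\,dt\,du\\
&\qquad\qquad+\frac{N_3}{N_2}\iiint\frac{\gamma(t,u,v)}{f(t)}\,\psi_j(u)\psi_j(v)\,dt\,du\,dv\bigg],\\
C_2&=\|R_j\chi\psi_j\|^2=\sum_{k\ne j}(\theta_j-\theta_k)^{-2}\langle\chi\psi_j,\psi_k\rangle^2 .
\end{aligned}
$$
The last sum includes a basis of the null space of $\psi$. Finally, let
$$\xi_{ij}=\frac1{N_2}\sum_{k\ne l}q_j(T_{ik})q_j(T_{il})e_{ikl}-\frac{2b_j}{N_1}\sum_kq_j(T_{ik})e_{ik},$$
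and let $\Sigma$ be the $j_0\times j_0$ matrix with entries $\Sigma_{rs}=\sum_iE(\xi_{ir}\xi_{is})=O(n^{-1})$.

**THEOREM 1.** *Assume conditions* (C′), *and let $1\le j\le j_0$.*

(a) *If $h_\mu=o(h_\phi)$, then*
$$\|\hat\psi_j-\psi_j\|^2=\frac{C_0}{N_1h_\mu}+\frac{C_1}{Nh_\phi}+C_2h_\phi^4+o_p(\rho^2),\tag{3.1}$$
*where $\rho^2=b_j^2(nh_\mu)^{-1}+(nh_\phi)^{-1}+h_\phi^4$.*

(b) *If $nh_\mu^2\to\infty$ and $h_\mu+h_\phi=o(n^{-1/4})$, then*
$$\hat\theta_j-\theta_j=\sum_{i=1}^n\xi_{ij}+o_p(n^{-1/2}).\tag{3.2}$$
*For each $a\in\mathbb R^{j_0}$, the variable $W=\sum_ja_j(\hat\theta_j-\theta_j)$ is asymptotically normal with mean zero and variance $a^{\mathrm T}\Sigma a$, in the sense that*
$$E\exp(\mathrm i\,t\,n^{1/2}W)-\exp(-\tfrac12t^2n\,a^{\mathrm T}\Sigma a)\to0\qquad\text{for every }t.$$
*If $\sigma>0$ and $a\ne0$, then $W/(a^{\mathrm T}\Sigma a)^{1/2}$ converges in distribution to $N(0,1)$.*

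3.2. *Discussion.* When $b_j=0$, and in particular when $\mu\equiv0$, (3.1) has exactly the form of formula (3.3) of [7], with the same remainder and the same $C_2$. There are two respects in which the printed theorem must be changed.

The first is the term in $C_0$. The proof in [7] reduces to the case $\mu\equiv0$, but $\hat\psi$ is not invariant under shifts of the data. If $b_j\ne0$ and $h_\mu=o(h_\phi)$, the noise in $\hat\mu$ dominates the variance of $\hat\psi_j$. For example, take uniform times on $[0,1]$, $m_i=2$, normal errors and
$$X(t)=1+\zeta_1+\zeta_2\,2^{1/2}\cos(2\pi t),$$
where $\zeta_1,\zeta_2$ are independent centered normal variables with variances 2 and 1. Conditions (C) for part (a) hold with $j_0=2$, $h_\phi=n^{-1/5}$ and $h_\mu=n^{-1/3}$, and the printed formula gives $\|\hat\psi_1-\psi_1\|^2=O_p(n^{-4/5})$. However, $b_1=1$, and (3.1) shows that
$$n^{2/3}\|\hat\psi_1-\psi_1\|^2\to\kappa(3+\sigma^2)/8\quad\text{in probability.}$$
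The rate $n^{-2/5}$ for $\hat\psi_j$ is still attainable for every $\mu$. Step (iv) below gives $\|\hat\psi_j-\psi_j\|=O_p(\rho+h_\mu^2)$ under (C′) alone, so it suffices to take both bandwidths of size $n^{-1/5}$.

The second concerns $C_1$ and $\Sigma$. Multiplying the data by $\lambda$ leaves $\hat\psi_j$ unchanged and multiplies $\hat\theta_j$ by $\lambda^2$. Thus $C_1$ must be invariant and $\Sigma$ must be multiplied by $\lambda^4$. Neither printed expression has the required property. Our $C_1$ also contains a term in $N_3$, which comes from pairs of products that share one observation.

To compare the two versions of $\Sigma$, suppose $\mu\equiv0$ and put $c_{rs}=\int\psi_r\psi_s/f$. The parts of $\xi_{ij}$ of degrees 0, 1 and 2 in the $\varepsilon_{ik}$ are uncorrelated, and summing their covariances gives
$$N^2\Sigma_{rs}=\nu(r,s)+\sigma^2c_{rs}\bigg\{N_2\int\frac{\psi(t,t)\psi_r(t)\psi_s(t)}{f(t)}\,dt+N_3\theta_r\delta_{rs}\bigg\}+N\sigma^4c_{rs}^2 .$$
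Here $\nu(r,s)$, the value when $\sigma=0$, is as in [7]. The printed formula omits the middle term and has $\sigma^2$ for $\sigma^4$. The diagonal of the corrected matrix agrees with the leading variance found in [1] for a spline estimator with known mean.

## 4. Proof of Theorem 1.

Below, $c$ and $C$ denote positive nonrandom constants that may change from line to line, and $n$ is large. An order symbol applied to a function refers to its $L_2$ norm.

*Step* (i): *Perturbation of the spectrum.* Put $\Delta=\hat\psi-\psi$.

**LEMMA 1.** *If $\|\Delta\|$ is sufficiently small, then for $j\le j_0$,*
$$\|\hat\psi_j-\psi_j-R_j\Delta\psi_j\|\le C\|\Delta\|\,\|\Delta\psi_j\|,\qquad|\hat\theta_j-\theta_j-\langle\Delta\psi_j,\psi_j\rangle|\le C\|\Delta\psi_j\|^2 .$$

PROOF. By the min–max principle, $\delta=\hat\theta_j-\theta_j$ satisfies $|\delta|\le\|\Delta\|$. Write $\hat\psi_j=a\psi_j+y$, with $a\ge0$ and $y\perp\psi_j$. The eigenvalue equation for $\hat\psi_j$ is
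$$(\theta_j-\psi)y=(\Delta-\delta)(a\psi_j+y).\tag{4.1}$$
Applying $R_j$ gives $y=aR_j\Delta\psi_j+R_j(\Delta-\delta)y$. The last term has norm at most $C\|\Delta\|\|y\|\le\frac12\|y\|$, so $\|y\|\le C\|\Delta\psi_j\|$. Since $0\le1-a\le1-a^2=\|y\|^2$, the first bound follows, and also $a\ge\frac12$. The inner product of (4.1) with $\psi_j$ gives $\delta=\langle\Delta\psi_j,\psi_j\rangle+a^{-1}\langle y,\Delta\psi_j\rangle$, which yields the second. □

*Step* (ii): *Approximation to the weights.* In this step and the next, $d$ is 1 or 2 and the notation is that of Section 2.2. Let $f_d$ be the density of $T_p$, and put
$$K_p(x)=N_d^{-1}K_h(T_p-x),\qquad z_p(x)=\begin{pmatrix}1\\(T_p-x)/h\end{pmatrix},\qquad M=\sum_pK_pz_pz_p^{\mathrm T}.$$
Note that $|z_p|\le C$ wherever $K_p\ne0$, that $\sum_p\int K_p=1$, and that $\hat f=\sum_pK_p$ is the top left entry of $M$. With $\iota=(1,0,\dots,0)^{\mathrm T}$, the normal equations give
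$$\hat g=\sum_pw_pZ_p,\qquad w_p=K_p\,z_p^{\mathrm T}M^{-1}\iota,\qquad\sum_pw_pz_p=\iota\qquad\text{on }D.\tag{4.2}$$
Set $w_p=0$ off $D$. We compare $w_p$ with $\bar w_p=K_p/f_d(T_p)$, which is defined on all of $\mathbb R^d$.

**LEMMA 2.** *There is an event $\mathcal E$, determined by the observation times and with $P(\mathcal E)\to1$, on which $M^{-1}$ is bounded by $C$ throughout $D$, so that $|w_p|\le CK_p$. Moreover,*
$$\sum_p\int_{\mathbb R^d}|w_p-\bar w_p|=o_p(1).\tag{4.3}$$

PROOF. Choose a compact interval $J\subset(0,\infty)$, of positive length, on which $K\ge c$. For each $x\in D$ there is a cube $Q$, a product of intervals $\pm J$, with $x+hQ\subset D$. If $a\in\mathbb R^{d+1}$ is a unit vector, the affine function $s\mapsto(1,s^{\mathrm T})a$ does not vanish identically on $Q$. By compactness of the unit sphere its maximum modulus on $Q$ is bounded below. Being 1-Lipschitz, it therefore has modulus at least $c$ on a subcube $Q'$ whose side $\lambda$ does not depend on $a$ or $x$.

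Partition $D$ into congruent cubic cells with sides between $\lambda h/4$ and $\lambda h/2$, so that $x+hQ'$ contains a cell. Select one point $T_p$ from each subject. These $n$ points are independent, with density bounded below on $D$. By Chernoff's bound, the event $\mathcal E$ that every cell holds at least $cnh^d$ of them has probability at least $1-Ch^{-d}\exp(-cnh^d)$, which tends to 1. On $\mathcal E$ we have $a^{\mathrm T}Ma=\sum_pK_p(a^{\mathrm T}z_p)^2\ge c$, proving the first assertion.

Next, let $\Lambda=\operatorname{diag}(1,\kappa_2,\dots,\kappa_2)$, and let $G$ be the Euclidean norm of the matrix $M-f_d\Lambda$. An entry of $M(x)$ has the form $N_d^{-1}\sum_ph^{-d}L\{(T_p-x)/h\}$, where $L$ is bounded and compactly supported and $\int L$ is the corresponding entry of $\Lambda$. Its mean, $\int L(s)f_d(x+hs)\,ds$, converges in $L_1$ to $f_d\int L$, by continuity of translation in $L_1$. Its variance has integral $O\{(nh^d)^{-1}\}$, since subjects are independent and the $m_i$ are bounded. Hence
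$$E\int_DG\to0.\tag{4.4}$$

On $\mathcal E$ and $D$, the vector
$$y=M^{-1}\iota-\iota/f_d=M^{-1}(f_d\Lambda-M)\iota/f_d$$
satisfies both $|y|\le C$ and $f_d|y|\le CG$. Since $\hat f\le f_d+G$,
$$\sum_p|w_p-K_p/f_d|=\sum_pK_p|z_p^{\mathrm T}y|\le C\hat f|y|\le CG.\tag{4.5}$$
It remains to replace $1/f_d(x)$, interpreted as zero off $D$, by $1/f_d(T_p)$. For $t\in D$ and all $x$, we have $f_d(t)|1/f_d(x)-1/f_d(t)|\le C|f_d(t)-f_d(x)|$. The expected total $L_1$ cost of the replacement is thus at most
$$C\iint K_h(t-x)|f_d(t)-f_d(x)|\,dt\,dx,$$
which tends to zero, again by continuity of translation. With (4.4) and (4.5), this proves (4.3). □

From now on we work on $\mathcal E$, for both values of $d$.

*Step* (iii): *Bias and stochastic error.* Write $\hat g-g=B+V$, where $B=\sum_pw_pg(T_p)-g$ and $V=\sum_pw_pe_p$.

**LEMMA 3.** $B=\frac12\kappa_2h^2\nabla^2g+o_p(h^2)$.

PROOF. Expand $X$ to second order, multiply two such expansions if $d=2$, and take expectations. Condition 2 and dominated convergence show that, for each $x\in D$, $g(x+s)$ is an affine function of $s$ plus a remainder $S_x(s)$ with
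$$|S_x(s)|\le C|s|^2,\qquad S_x(s)=\tfrac12s^{\mathrm T}H(x)s+o(|s|^2),$$
where $H$ is the bounded Hessian of $g$. By (4.2), $B(x)=\sum_pw_p(x)S_x(T_p-x)$.

Let $F=|h^{-2}B-\frac12\kappa_2\operatorname{tr}H|$. Use (4.5) to replace $w_p$ by $K_p/f_d$, and observe that $\sum_pK_p(T_p-x)(T_p-x)^{\mathrm T}/h^2$ is the lower right block of $M$. This gives $F\le CG+o(1)$, where the last term is nonrandom and tends to zero at each $x$. By (4.4), $F1_{\mathcal E}\to0$ in measure, for the product of $P$ and Lebesgue measure on $D$.

The Cauchy–Schwarz inequality gives
$$\Big(\sum_p|w_p|\Big)^2\le\hat f\sum_pK_p(z_p^{\mathrm T}M^{-1}\iota)^2=\hat f\,\iota^{\mathrm T}M^{-1}\iota\le C\hat f .$$
Hence $F^2\le Cf_d+CG$, and so $F^2\le\min(F^2,Cf_d)+CG$. Dominated convergence and (4.4) now show that $E(1_{\mathcal E}\int_DF^2)\to0$. □

For $0\le r\le d$, let $\Pi_r$ integrate a function on $\mathbb R^d$ over its last $d-r$ arguments. The result is a function of $r$ variables, or a number if $r=0$.

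**LEMMA 4.** *If $\omega$ is continuous on $D$, then*
$$\Pi_r(\omega V)=\sum_p\omega(T_p)\,e_p\,\Pi_r\bar w_p+o_p\{(nh^r)^{-1/2}\},\tag{4.6}$$
*and the sum on the right is $O_p\{(nh^r)^{-1/2}\}$.*

PROOF. Let $E'$ denote expectation given the observation times. Then $E'e_p=0$ and $E'e_p^2\le C$. Errors from different subjects are conditionally independent, and each subject has boundedly many indices $p$. So, for elements $u_p$ of a Hilbert space that depend only on the times,
$$E'\Big\|\sum_pe_pu_p\Big\|^2\le C\sum_p\|u_p\|^2.\tag{4.7}$$
If the $u_p$ are functions with $|u_p|\le CK_p$, then $|\Pi_ru_p|\le C(nh^r)^{-1}$. Bounding a squared $L_2$ norm by the product of the supremum and the $L_1$ norm, we obtain
$$E'\Big\|\sum_pe_p\Pi_ru_p\Big\|^2\le\frac{C}{nh^r}\sum_p\int|u_p|.\tag{4.8}$$
The choice $u_p=\omega(T_p)\bar w_p$ gives the second assertion. For the first, take
$$u_p=\{\omega-\omega(T_p)\}w_p+\omega(T_p)(w_p-\bar w_p).$$
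Then $\sum_p\int|u_p|=o_p(1)$, by Lemma 2 and the uniform continuity of $\omega$. □

*Step* (iv): *Linear approximation to $\Delta\psi_j$.* Lemmas 3 and 4, with $r=d$ and $\omega=1$, show that $\hat\mu-\mu$ and $\hat\phi-\phi$ are $o_p(1)$. Hence $\|\Delta\|=o_p(1)$, and Lemma 1 applies. With $\eta_j=\langle\hat\mu-\mu,\psi_j\rangle$ we have the identity
$$\Delta\psi_j=(\hat\phi-\phi)\psi_j-b_j(\hat\mu-\mu)-\eta_j\hat\mu.\tag{4.9}$$
The function $\psi_j=\theta_j^{-1}\psi\psi_j$ is continuous on $\mathscr I$, so Lemmas 3 and 4 with $r=0$ give $\eta_j=O_p(n^{-1/2}+h_\mu^2)$. Define
$$A_{ik}=\frac1{f(T_{ik})}\sum_{l\ne k}q_j(T_{il})e_{ikl},$$
$$U_\phi(u)=\frac1{N_2}\sum_{i,k}A_{ik}K_{h_\phi}(T_{ik}-u),\qquad U_\mu(u)=\frac1{N_1}\sum_{i,k}\frac{e_{ik}}{f(T_{ik})}K_{h_\mu}(T_{ik}-u).$$
These are the sums in (4.6) with $r=1$, for $d=2$, $\omega(u,v)=\psi_j(v)$ and for $d=1$, $\omega=1$, respectively. Therefore $U=U_\phi-b_jU_\mu$ is $O_p(\rho)$. Since $n^{-1/2}=o(\rho)$, (4.9) becomes
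$$\Delta\psi_j=U+h_\phi^2\chi\psi_j+o_p(\rho)+O_p(h_\mu^2).\tag{4.10}$$
In particular $\Delta\psi_j$, and by Lemma 1 also $\hat\psi_j-\psi_j$, is $O_p(\rho+h_\mu^2)$.

*Step* (v): *Limit distribution of the eigenvalues.* Under the conditions of part (b), $\rho^2+h_\mu^4=o(n^{-1/2})$. Lemma 1 and (4.9) then give
$$\hat\theta_j-\theta_j=\langle(\hat\phi-\phi)\psi_j,\psi_j\rangle-2b_j\eta_j+o_p(n^{-1/2}).$$
By Lemma 3 the biases contribute $o_p(n^{-1/2})$. Lemma 4, with $r=0$ and with $\omega$ equal to $\psi_j(u)\psi_j(v)$ or $\psi_j(u)$, now yields (3.2).

The variables $n\sum_ja_j\xi_{ij}$, $1\le i\le n$, are independent and centered. Each is a linear combination, with bounded coefficients, of two square-integrable variables whose laws depend only on $m_i$. Their squares are thus uniformly integrable. Lindeberg's theorem applies along any subsequence on which the bounded sequence $n\,a^{\mathrm T}\Sigma a$ converges, and this proves asymptotic normality.

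The part of $\xi_{ij}$ that is quadratic in the $\varepsilon_{ik}$ is uncorrelated with the other parts, so
$$a^{\mathrm T}\Sigma a\ge N^{-1}\sigma^4\iint\Big\{\sum_ja_j\psi_j(u)\psi_j(v)\Big\}^2\frac{du\,dv}{f(u)f(v)} .$$
If $\sigma>0$ and $a\ne0$, the right-hand side is at least $c/n$. This completes the proof of part (b).

*Step* (vi): *Squared error of the eigenfunctions.* Under the conditions of part (a), $h_\mu^2=o(\rho)$. By Lemma 1 and (4.10),
$$\hat\psi_j-\psi_j=R_jU+h_\phi^2R_j\chi\psi_j+o_p(\rho).$$
For a fixed bounded function $\omega$, (4.7) shows that $\langle U,\omega\rangle=O_p(n^{-1/2})=o_p(\rho)$. Because $U=O_p(\rho)$, the bound $o_p(\rho)$ extends by approximation to every fixed $\omega\in L_2$. Approximating by operators of finite rank, we see that any fixed compact operator maps $U$ to a function that is $o_p(\rho)$. The operator $\theta_jR_j-I=R_j\psi-\psi_j\langle\psi_j,\cdot\rangle$ is compact. Thus $R_jU=\theta_j^{-1}U+o_p(\rho)$ and $\langle U,R_j\chi\psi_j\rangle=o_p(\rho)$.

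Also, $b_j\langle U_\phi,U_\mu\rangle$ vanishes if $b_j=0$. Otherwise it is $O_p\{n^{-1}(h_\phi h_\mu)^{-1/2}\}=o_p\{(nh_\mu)^{-1}\}$. In either case,
$$\|\hat\psi_j-\psi_j\|^2=\theta_j^{-2}\big(\|U_\phi\|^2+b_j^2\|U_\mu\|^2\big)+C_2h_\phi^4+o_p(\rho^2).\tag{4.11}$$

To evaluate the two norms, write
$$N_2^2h_\phi\|U_\phi\|^2=\sum_{i,k}\sum_{i',k'}A_{ik}A_{i'k'}\,(K*K)\Big(\frac{T_{ik}-T_{i'k'}}{h_\phi}\Big).$$
The function $K*K$ is bounded and compactly supported, and equals $\kappa$ at zero. Since the times have a density, the probability $\pi_n$ that $(T_{11}-T_{12})/h_\phi$ lies in its support tends to zero. Recall that $E'A_{ik}=0$ and $E'A_{ik}^2\le C$. There are three kinds of terms.

- Those with $(i,k)=(i',k')$ sum to $\kappa\sum_{i,k}EA_{ik}^2+o_p(n)$. This is the weak law of large numbers, applied to subjects, whose contributions have finitely many possible laws.
- Those with $i=i'$ and $k\ne k'$ are $O(n)$ in number, and each has expected modulus at most $C\pi_n$. Their sum is $o_p(n)$.
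- Those with $i\ne i'$ may be grouped by the unordered pair $\{i,i'\}$. The $O(n^2)$ group totals are centered and uncorrelated, and each has variance at most $C\pi_n$. Their sum is also $o_p(n)$.

Given the times $(T_{i1},T_{i2},T_{i3})=(t,u,v)$,
$$E'e_{i12}^2=\gamma(t,u,u)+\sigma^2\phi(t,t)+\sigma^4,\qquad E'(e_{i12}e_{i13})=\gamma(t,u,v).$$
In the expansion of $\sum_{i,k}A_{ik}^2$ there are $N_2$ terms of the first type and $N_3$ of the second. Hence $\kappa\sum_{i,k}EA_{ik}^2=2N_2\theta_j^2C_1$, and
$$\theta_j^{-2}\|U_\phi\|^2=\frac{C_1}{Nh_\phi}+o_p\{(nh_\phi)^{-1}\}.$$
The same argument applies with $A_{ik}$ replaced by $e_{ik}/f(T_{ik})$, whose second moment is $\int\{\psi(t,t)+\sigma^2\}f(t)^{-1}dt$. It gives
$$\theta_j^{-2}b_j^2\|U_\mu\|^2=\frac{C_0}{N_1h_\mu}+b_j^2\,o_p\{(nh_\mu)^{-1}\}.$$
Substituting these two formulae into (4.11) proves (3.1). □
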